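\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\Hh}{\widehat{\mathcal H}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Universal bounds on the key edges of adaptive resistor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A resistor network that has learned a task often depends strongly on only a few of its edges. These key edges carry the stiff modes of the cost Hessian, and simulations show that they correlate with a physical susceptibility. Here we replace the correlation by inequalities that hold for every linear network. They follow from two sum rules, which imply that any output voltage $V$ produced by inputs between $0$ and $1$ obeys $\sum_i|\partial V/\partial\ln k_i|^{3/2}\le V(1-V)$, where $k_i$ are the conductances. Neither the exponent nor the constant can be improved. As a result, stiff modes are confined to edges whose susceptibility is large compared with their conductance, wherever the inputs and outputs lie. Once their positions are known, the $n$ most susceptible edges carry the trace of the cost Hessian in log-conductances up to an error of order $\min\{n^{-1/3},[1+\ln(\kappa n^2)]/n\}$, where $\kappa$ is the conductance contrast. This error does not depend on the size of the network, and explicit planar networks attain it for all $n$ and $\kappa$. The sum rules also bound the cost after conductance changes of any size.
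\end{abstract}

\maketitle

\section{Introduction}

Near a learned solution, the cost landscape of an artificial neural network has a few stiff directions and many flat ones~\cite{sagun}. The same is true of electrical networks that tune their own conductances by local rules~\cite{stern2021,dillavou}. There the parameters have positions in space, and the stiff modes of the cost Hessian single out a set of \emph{key edges} on which the learned function depends.

Such networks also minimize dissipated power, so their cost landscape is tied to a physical one. Stern \emph{et al.}~\cite{stern2025} expressed the cost Hessian through the inverse of the physical Hessian. Guzman, Martins, Stern and Liu~\cite{guzman} factored it into a training tensor and a tensor built from one susceptibility vector per edge. In their simulations, the edges with a large susceptibility norm matched the key edges, had low relative conductance, and lined the boundaries of voltage sectors~\cite{rocks}. Later work has characterized the rank and the flat directions of the response Jacobian~\cite{mcginnis,nguyen}, and has found numerically that training updates concentrate on a minority of edges~\cite{ibrahim}.

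The factorization is an identity, and the step from it to key edges has rested on examples. It does not say how much of the cost Hessian can hide on edges of low susceptibility. Nor does it say whether key edges remain few as the network grows. General bounds on the sensitivity of kinetic networks~\cite{owen} do not settle these questions, since they grow linearly with the size of the perturbed region.

Here we answer both questions for arbitrary linear resistor networks. We derive two sum rules and from them a universal $3/2$ law, Eq.~\eqref{eq:law}. We then prove a bound on the stiff modes that requires no knowledge of the task, Eq.~\eqref{eq:blind}, and find the optimal rate at which the most susceptible edges exhaust the cost Hessian, Eqs.~\eqref{eq:tail} and \eqref{eq:lower}. Finally we go beyond quadratic order, Eq.~\eqref{eq:finite}. All results are analytical.

\section{Systems studied}

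We consider any connected network of $M$ linear resistors with conductances $k_i>0$ and contrast $\kappa=k_{\max}/k_{\min}$. Parallel edges are allowed. Indices $a,b$ label nodes and $i,j$ label edges. Voltages are imposed at source nodes $S$, among which we count the ground, and are read at $N_T$ other nodes, the targets $T$. This is how the tasks of Ref.~\cite{guzman} are driven. Current inputs and nonlinear edges are treated in Appendix~\ref{app:ext}.

The outputs are weighted averages of the inputs,
\begin{equation}
V_T=\sum_S W_{TS}V_S,\qquad W_{TS}\ge0,\quad \sum_S W_{TS}=1 .
\end{equation}
The cost $C$ is a smooth function of the matrix $W$. We call the network trained when $W$ is an unconstrained minimum of this function, as happens when a squared error vanishes. How the network was trained plays no role.

The task enters our bounds through two numbers. The first is the largest eigenvalue $\Lambda$ of $\partial^2C/\partial W^2$. For the squared error $\frac12\sum_r\|W\mathbf V_r-\mathbf V_r^{\rm des}\|^2$, it is the largest eigenvalue of the input matrix $\sum_r\mathbf V_r\mathbf V_r^{\sf T}$. The second is
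\begin{equation}
\Gamma=\sum_T\Gamma_T,\qquad \Gamma_T=\sum_S W_{TS}(1-W_{TS})<1 .
\end{equation}
Thus $\Gamma<N_T$ however many inputs there are. As an illustration, the first regression task of Ref.~\cite{guzman} has rows $(0.15,0.3,0.55)$ and $(0.2,0.1,0.7)$ once the ground is included, so $\Gamma=1.045$.

Multiplying all conductances by a constant leaves $W$ unchanged and rescales the cost Hessian $\mathcal H_{ij}=\partial_{k_i}\partial_{k_j}C$. It is therefore useful to also work with $\theta_i=\ln k_i$. In a trained network,
\begin{equation}
\Hh_{ij}\equiv\partial_{\theta_i}\partial_{\theta_j}C=k_ik_j\mathcal H_{ij}.
\end{equation}

\section{The cost Hessian and the terminal susceptibility}

We first write the factorization of Ref.~\cite{guzman} for voltage inputs. Let $\Delta_i$ be the incidence vector of edge $i$ and $L=\sum_ik_i\Delta_i\Delta_i^{\sf T}$. Dropping a conventional factor of two, the physical Hessian and the susceptibility vectors are
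\begin{equation}
\mathbf H=\begin{pmatrix}L&q\\ q^{\sf T}&0\end{pmatrix},\qquad
\mathbf s_i=\mathbf H^{-1}\begin{pmatrix}\Delta_i\\0\end{pmatrix},
\end{equation}
where $q$ has one unit column for each source.

The entries of $\mathbf s_i$ can be measured directly. The entry $s_{i,T}$ is the voltage drop across edge $i$ when a unit current is injected at $T$ and all sources are grounded. The border entry $s_{i,S}$ is the drop when $S$ is held at $1$ and the other sources at $0$.

The weight $W_{TS}$ is the corresponding entry of $\mathbf H^{-1}$, and $\partial_{k_i}\mathbf H^{-1}=-\mathbf s_i\mathbf s_i^{\sf T}$. This gives the classical adjoint formula~\cite{director},
\begin{equation}
J_i^{TS}\equiv\partial_{\theta_i}W_{TS}=-k_i\,s_{i,T}\,s_{i,S}.
\label{eq:J}
\end{equation}
We define the \emph{terminal susceptibility} $\chi_i$ by
\begin{equation}
\chi_i^2=\sum_{T,S}(J_i^{TS})^2=k_i^2\Big(\sum_Ts_{i,T}^2\Big)\Big(\sum_Ss_{i,S}^2\Big).
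\end{equation}
It requires the positions of the terminals, but not the data, the labels or the cost function. Since $\partial C/\partial W=0$, we have $\Hh_{ij}=J_i\cdot(\partial^2C/\partial W^2)J_j$. Hence, for any vector $\bm\delta$,
\begin{equation}
\Hh_{ii}\le\Lambda\chi_i^2,\qquad
\bm\delta^{\sf T}\Hh\bm\delta\le\Lambda\Big(\sum_i\chi_i|\delta_i|\Big)^2 .
\label{eq:Hchi}
\end{equation}
Conversely, $\Hh_{ii}\ge\lambda\chi_i^2$, where $\lambda$ is the smallest curvature of $C$ along matrices with zero row sums.

\section{Sum rules for the susceptibility}
\label{sec:rules}

Fix one target $T$ and any inputs between $0$ and $1$, and let $V_a$ be the node voltages they produce. Let $g_a$ be the voltages of the probe state, in which a unit current enters at $T$ and all sources are grounded. By the maximum principle, $0\le g_a\le g_T$. By the symmetry of $\mathbf H$, source $S$ absorbs the probe current $W_{TS}$.

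Orient each edge $i=(a,b)$ so that $g_a\ge g_b$, and set
\begin{equation}
f_i=k_i(g_a-g_b),\quad d_i=V_b-V_a,\quad h_i=g_a+g_b .
\end{equation}
The probe current is $f_i=k_i|s_{i,T}|$, and Eq.~\eqref{eq:J} gives $\partial_{\theta_i}V_T=f_id_i$. We will show that
\begin{align}
\sum_if_i\,d_i^2&\le V_T(1-V_T),\label{eq:A}\\
\sum_if_i^2\,|d_i|&\le V_T(1-V_T).\label{eq:B}
\end{align}

\subsection{The first sum rule}

For any function $\psi$ on the nodes, $g^{\sf T}L\psi=\psi_T-\sum_SW_{TS}\psi_S$. Take $\psi_a=V_a^2$. Away from the sources, Kirchhoff's law gives $(L\psi)_a=-\sum_{i\ni a}k_id_i^2$, and $g$ vanishes on the sources. Therefore
\begin{equation}
\sum_ik_ih_id_i^2=\sum_SW_{TS}V_S^2-V_T^2\le V_T(1-V_T).
\label{eq:var}
\end{equation}
Since $f_i\le k_ih_i$, Eq.~\eqref{eq:A} follows. Equation~\eqref{eq:var} is the standard variance identity for a random walk stopped at the sources.

\subsection{The second sum rule}

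Equation~\eqref{eq:B} is the main step. We sweep a level set of $g$ from the target to the sources and follow how the voltages on it spread apart.

Let $z\in(0,g_T)$ differ from every $g_a$. The set $U_z=\{a:g_a>z\}$ contains $T$ and no source. The edges $E_z$ that leave it carry the whole probe current,
\begin{equation}
\sum_{i\in E_z}f_i=1 .
\label{eq:cut}
\end{equation}
View each of these edges as a uniform wire. At the point where $g=z$, the voltage $V$ takes the value
\begin{equation}
x_i(z)=V_a+d_i\,\frac{g_a-z}{g_a-g_b}.
\end{equation}
As $z$ decreases, $x_i$ moves with velocity $v_i=k_id_i/f_i$. We thus have a cloud of moving points $x_i$ with masses $f_i$.

Kirchhoff's law constrains this motion. For any nondecreasing function $\varphi$, multiply the current balance of $V$ at each $a\in U_z$ by $\varphi(V_a)$ and sum over $a$. This gives
\begin{equation*}
\sum_{i\in E_z}k_id_i\varphi(V_a)=\sum_{i\subset U_z}k_id_i\,[\varphi(V_b)-\varphi(V_a)]\ge0 .
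\end{equation*}
Because $x_i-V_a$ has the sign of $d_i$, replacing $V_a$ by $x_i$ cannot decrease any term on the left. Hence
\begin{equation}
\sum_{i\in E_z}k_id_i\,\varphi(x_i)\ge0 .
\label{eq:mono}
\end{equation}

We measure the spread of the cloud by
\begin{equation}
\Phi(z)=\frac12\sum_{i,j\in E_z}f_if_j\,|x_i-x_j| .
\end{equation}
For all but finitely many $z$, points that coincide have equal velocities. At such $z$, with $\sgn0=0$,
\begin{equation}
-\Phi'=\sum_{i\in E_z}k_id_iF(x_i),\quad F(x)=\sum_{j\in E_z}f_j\sgn(x-x_j).
\end{equation}
For each occupied position $x$, let $p(x)$ be the total mass there and $\sigma(x)$ the sign of its velocity. Consecutive occupied positions $x<x'$ satisfy
\begin{equation}
F(x')-F(x)=p(x)+p(x').
\end{equation}
The function $\varphi=F-\sigma p$ is therefore nondecreasing on the occupied positions, whatever the signs $\sigma$ are. Inserting it into Eq.~\eqref{eq:mono} gives
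\begin{equation}
-\Phi'(z)\ge\sum_{i\in E_z}k_i|d_i|\,p(x_i)\ge\sum_{i\in E_z}k_i|d_i|f_i .
\label{eq:rate}
\end{equation}

It remains to integrate. When $z$ crosses the level of a node $a$ other than $T$, the mass that arrives at position $V_a$ equals the mass that leaves it, by current conservation. So $\Phi$ is continuous and piecewise linear. As $z\to g_T$, all the mass sits at $V_T$ and $\Phi\to0$. As $z\to0$, mass $W_{TS}$ sits at each $V_S$. Edge $i$ belongs to $E_z$ over an interval of length $f_i/k_i$. The integral of Eq.~\eqref{eq:rate} is thus
\begin{equation}
\sum_if_i^2|d_i|\le\frac12\sum_{S,S'}W_{TS}W_{TS'}|V_S-V_{S'}| .
\end{equation}
Using $|x-x'|\le x(1-x')+x'(1-x)$ on $[0,1]$, we obtain Eq.~\eqref{eq:B}.

\subsection{The $3/2$ law}

Since $|f_id_i|^3=(f_id_i^2)(f_i^2|d_i|)$, the Cauchy--Schwarz inequality combines the two sum rules into
\begin{equation}
\boxed{\;\sum_i\Big|\frac{\partial V_T}{\partial\ln k_i}\Big|^{3/2}\le V_T(1-V_T).\;}
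\label{eq:law}
\end{equation}
The constant is optimal. A divider made of two equal resistors has $V_T=1/2$ and two sensitivities $\pm1/4$, which gives equality. The exponent is also optimal: for any smaller one, the sum is unbounded over networks (Appendix~\ref{app:board}).

Now apply Eq.~\eqref{eq:law} with one source at $1$ and the rest at $0$, so that $V_T=W_{TS}$. Summing over $T$ and $S$, and using $(\sum y^2)^{3/4}\le\sum|y|^{3/2}$, we find
\begin{equation}
\sum_i\chi_i^{3/2}\le\Gamma,\qquad \sum_i\Hh_{ii}^{3/4}\le\Lambda^{3/4}\,\Gamma .
\label{eq:budget}
\end{equation}
The right-hand sides depend on the task alone. Every network that solves the task has the same budget to distribute among its edges, whatever its size and wiring.

\section{Stiff modes and key edges}

\subsection{Without knowledge of the task}

Dividing $\chi_i^2$ by a suitable weight reduces it to one of the sum rules. With the same choice of inputs as above, Eqs.~\eqref{eq:A} and \eqref{eq:B} give
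\begin{equation}
\sum_i\frac{\chi_i^2}{k_i\max_T|s_{i,T}|}\le\Gamma,\qquad
\sum_i\frac{\chi_i^2}{\max_S|s_{i,S}|}\le\Gamma .
\label{eq:weights}
\end{equation}
Terms with a vanishing denominator have $\chi_i=0$ and are omitted.

The terminals can be removed from the first inequality. Let $R_i$ be the effective resistance between the ends of edge $i$ when no source is attached. It is the difference of two entries of the susceptibility vector $\mathbf s_i^0$ of the network with a single ground, which is the vector used in Ref.~\cite{guzman}. In particular, $R_i\le\sqrt2\,\|\mathbf s_i^0\|$.

We claim that $|s_{i,T}|\le R_i$. By reciprocity, $s_{i,T}$ is the voltage $\psi_T$ that appears when a unit current passes from one end $a$ of the edge to the other end $b$, with the sources grounded. The maximum principle gives $\psi_b\le0\le\psi_a$ and $\psi_b\le\psi_T\le\psi_a$. Hence $|s_{i,T}|\le\psi_a-\psi_b$. This is the effective resistance with the sources shorted, which is at most $R_i$ by Rayleigh monotonicity~\cite{doyle}.

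Let $\mu_\rho$ and $\Psi_\rho$ be the eigenvalues and normalized eigenvectors of $\mathcal H$. Equations~\eqref{eq:Hchi} and \eqref{eq:weights} now yield
\begin{equation}
\sum_\rho\mu_\rho\sum_i\frac{k_i}{R_i}\,\Psi_{\rho,i}^2=\sum_i\frac{k_i}{R_i}\,\mathcal H_{ii}\le\Lambda\Gamma .
\label{eq:blind}
\end{equation}
This is a rigorous form of the correlation reported in Ref.~\cite{guzman}. The edges with $\|\mathbf s_i^0\|/k_i\le\eta$ can be listed without knowing the task. However many there are, together they hold at most a fraction $\sqrt2\,\eta\Lambda\Gamma/\mu_\rho$ of the weight of mode $\rho$. The divider with inputs $\pm1/2$ approaches equality in Eq.~\eqref{eq:blind} when its sources are joined by a large conductance.

Two examples show the limits of any such statement. A dangling edge of small conductance has arbitrarily large susceptibility and no effect on the output, so the converse is false. On a uniform ring, any three consecutive nodes can serve as a divider, so no short list contains the key edges of every task.

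A short list does exist on average. Draw the task, including its terminals, from any distribution over tasks that the network solves, with at most $N_T$ targets and $\Lambda\le\Lambda_0$. List the $n$ edges with the largest mean $\langle\chi_i^{3/2}\rangle$. This needs only the distribution of terminal positions, which may be uniform. By Eq.~\eqref{eq:budget}, unlisted edges have $\langle\chi_i^{3/2}\rangle\le N_T/n$, and hence $\langle\chi_i^{1/2}\rangle\le(N_T/n)^{1/3}$. Moreover, $(\sum_i\chi_i|\delta_i|)^2\le\Gamma\sum_i\chi_i^{1/2}\delta_i^2$. Every $\bm\delta$ supported on unlisted edges therefore obeys
\begin{equation}
\bm\delta^{\sf T}\langle\Hh\rangle\bm\delta\le\Lambda_0N_T^{4/3}\,n^{-1/3}\,\|\bm\delta\|_2^2 .
\end{equation}

\subsection{The number of key edges}

When the terminals are known, a short list exists for each task. Let $K_n$ contain the $n$ edges of largest $\chi_i$, and let $y$ be the largest value of $\chi_i^{3/2}$ outside $K_n$. By Eq.~\eqref{eq:budget},
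\begin{equation}
\sum_{i\notin K_n}\chi_i^2\le y^{1/3}(\Gamma-ny)\le\frac34\,\Gamma\Big(\frac{\Gamma}{4n}\Big)^{1/3},
\end{equation}
where we maximized over $y$. At bounded contrast, Appendix~\ref{app:contrast} gives a second bound, in terms of
\begin{equation}
\ell_n=1+\ln(\kappa n^2).
\end{equation}
Together they give our main result,
\begin{equation}
\boxed{\;\sum_{i\notin K_n}\Hh_{ii}\le\Lambda\min\Big\{\frac{\Gamma^{4/3}}{2\,n^{1/3}},\ \frac{N_T\Gamma\,\ell_n}{n}\Big\}.\;}
\label{eq:tail}
\end{equation}
The size of the network does not appear.

An eigenvector $\widehat\Psi$ of $\Hh$ with eigenvalue $\hat\mu$ satisfies $\hat\mu\widehat\Psi_i^2\le\Hh_{ii}$. Its weight outside $K_n$ is thus at most the right-hand side of Eq.~\eqref{eq:tail} divided by $\hat\mu$. All modes with $\hat\mu\ge\mu_*$ have all but a fraction $\epsilon$ of their weight on one common set of
\begin{equation}
n=\big\lceil\Gamma^4(\Lambda/2\epsilon\mu_*)^3\big\rceil
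\end{equation}
edges. A mode can spread over more and more edges only by becoming flat, as happens in a long uniform chain.

No other rule for choosing edges achieves a better rate. For every $n\ge1$ and $\kappa\ge1$, Appendix~\ref{app:board} constructs a trained planar network with one target, contrast at most $\kappa$, $\Lambda=1$ and $\Gamma=1/2$, in which \emph{every} set $K$ of $n$ edges leaves
\begin{equation}
\sum_{i\notin K}\Hh_{ii}\ge c\,\min\{n^{-1/3},\ \ell_n/n\}.
\label{eq:lower}
\end{equation}
Here $c>0$ is an absolute constant.

\section{Finite changes of conductance}

The sum rules hold at every point of conductance space, trained or not, so they can be integrated. Move along the straight line from $\bm\theta$ to $\bm\theta+\bm\delta$ in unit time. By H\"older's inequality and Eq.~\eqref{eq:law}, $|\dot V_T|\le[V_T(1-V_T)]^{2/3}\|\bm\delta\|_3$. For inputs between $0$ and $1$ and any $\bm\delta$,
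\begin{equation}
|V_T(\bm\theta+\bm\delta)-V_T(\bm\theta)|\le4^{-2/3}\Big(\sum_i|\delta_i|^3\Big)^{1/3}.
\label{eq:lip}
\end{equation}

Suppose that $n$ conductances change by factors between $e^{-\epsilon}$ and $e^{\epsilon}$. The output then moves by at most $\epsilon(n/16)^{1/3}$, even in the worst case, whereas bounding each edge separately gives an estimate linear in $n$. Equivalently, any learning rule that shifts an output by $\Delta V$ with such changes must modify at least $16|\Delta V/\epsilon|^3$ edges.

The cost is controlled in the same way. Along the line, Eq.~\eqref{eq:budget} for one target gives $\sum_S\dot W_{TS}^2\le\|\bm\delta\|_3^2$. Equation~\eqref{eq:A} with Cauchy--Schwarz gives $\sum_S\dot W_{TS}^2\le\Gamma_T\sum_ik_iR_i\delta_i^2$. By Rayleigh monotonicity, $k_iR_i$ grows along the line by at most $e^{2\epsilon}$, where $\epsilon=\max_i|\delta_i|$. A squared error that vanishes at $\bm\theta$ therefore satisfies
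\begin{equation}
C(\bm\theta+\bm\delta)\le\frac{\Lambda N_T}{2}\min\Big\{\|\bm\delta\|_3^2,\ e^{2\epsilon}\sum_ik_iR_i\delta_i^2\Big\},
\label{eq:finite}
\end{equation}
with $k_iR_i$ evaluated at $\bm\theta$. The physical response of the trained network thus bounds the damage from finite perturbations, without reference to the terminals.

\section{Physical interpretation of key edges}

The two inequalities in Eq.~\eqref{eq:weights} impose two conditions on a key edge. By the first, the edges whose probe current is at most $\eta$ for every target contribute at most $\eta\Lambda\Gamma$ to the trace of $\Hh$. Key edges must lie on the routes along which current drains from the targets.

By the second, the same bound holds for the edges whose voltage drop is at most $\eta$ under every unit input. Consider an allosteric task with two sources at $1$ and $0$. Wherever the targets are placed,
\begin{equation}
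\sum_{i:\,|d_i|\le\eta}\Hh_{ii}\le\eta\Lambda\Gamma .
\end{equation}
Suppose that the response splits into sectors of nearly uniform voltage~\cite{rocks}, with internal drops below $\eta$. The interiors of all sectors together then hold at most $\eta\Lambda\Gamma$ of the trace, regardless of their size. Modes that are stiffer than this must sit mostly on the walls between sectors. Similarly, Eq.~\eqref{eq:blind} shows that the stiff modes of $\mathcal H$ favor edges of low conductance. Both tendencies were observed in Ref.~\cite{guzman}. These bounds on them follow from Kirchhoff's laws and hold for any training protocol.

\section{Discussion}

We have turned the link between susceptibility and functional importance into a set of guarantees. First, the susceptibility excludes edges from the stiff modes with no knowledge of the task. Second, once the terminals are known, it selects a set of key edges whose size does not grow with the network, at the best possible rate. Third, it controls the cost beyond the range of the Hessian.

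Several ingredients have precedents. The exponent $1/3$ appears in the work of Braverman, Garg and Zamir~\cite{bgz} on how well a machine with little memory can detect the bias of a coin. Sums of pairwise distances like $\Phi$ were used as potentials for such machines in Ref.~\cite{brry}. In those problems the dynamics moves only forward through layers, whereas currents in a resistor network are coupled through loops. Equation~\eqref{eq:mono} is what allows the argument to work here. The logarithmic estimate of Appendix~\ref{app:contrast} is close in spirit to bounds on the localization of electrical flows~\cite{srs,ggns} and to Green's function estimates for hitting times~\cite{chiclana}, which concern different quantities. The network of Appendix~\ref{app:board} realizes the square-root variation of bounded martingales~\cite{mertens}. To our knowledge, Eqs.~\eqref{eq:B} and \eqref{eq:law} and their consequences for the cost Hessian are new.

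The results have limits. They are worst-case bounds on absolute curvature, and a particular trained network may be far more localized. The constant in Eq.~\eqref{eq:lower} is not optimized. For nonlinear edges we obtain only a bound that depends logarithmically on size, and we do not know whether it is sharp. Finally, the derivation relies on the maximum principle, which elastic networks violate by acting as levers. Whether a similar law holds for mechanical allostery at bounded leverage remains open.

\appendix

\section{Bounded conductance contrast}
\label{app:contrast}

Fix a target $T$ and use the notation of Sec.~\ref{sec:rules}. Write $\sum_S(J_i^{TS})^2=\alpha_i\beta_i$, with
\begin{equation}
\alpha_i=k_ih_i\sum_Ss_{i,S}^2,\qquad\beta_i=\frac{f_i^2}{k_ih_i},
\end{equation}
and $\beta_i=0$ if $h_i=0$. Equation~\eqref{eq:var}, summed over the unit inputs, gives $\sum_i\alpha_i=\Gamma_T$.

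We have $f_i\le k_ih_i$, and $f_i\le1$ by Eq.~\eqref{eq:cut}. Hence $\beta_i\le\min\{k_ih_i,\,1/(k_ih_i)\}$. Set $h_-=1/(nk_{\max})$ and $h_+=n/k_{\min}$. Every edge with $h_i$ outside the window $[h_-,h_+]$ has $\beta_i\le1/n$.

For an edge inside the window, write $\beta_i=f_i\int_{g_b}^{g_a}dz/h_i$. On this interval, $z\le h_+$ and $h_i\ge\max(z,h_-)$. Summing with Eq.~\eqref{eq:cut} gives
\begin{equation}
\sum_{h_i\in[h_-,h_+]}\beta_i\le\int_0^{h_+}\frac{dz}{\max(z,h_-)}=\ell_n .
\label{eq:window}
\end{equation}

Fewer than $n/N_T$ edges therefore have $\beta_i>N_T\ell_n/n$. Remove these edges for each target, which removes fewer than $n$ in total. The remaining edges satisfy $\sum_i\chi_i^2\le(N_T\ell_n/n)\sum_T\Gamma_T$. Since $K_n$ minimizes the remaining sum, the second bound in Eq.~\eqref{eq:tail} follows.

The same estimates show that any set $K$ of $n$ edges obeys
\begin{equation}
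\sum_{i\in K}\beta_i\le1+\ell_n .
\label{eq:beta}
\end{equation}
Combining this with Eq.~\eqref{eq:var} by Cauchy--Schwarz, and applying H\"older's inequality to Eq.~\eqref{eq:law}, we get
\begin{equation}
\sum_{i\in K}|\partial_{\theta_i}V_T|\le\min\Big\{\Big(\frac n{16}\Big)^{1/3},\ \frac{\sqrt{1+\ell_n}}2\Big\}.
\label{eq:l1}
\end{equation}

\section{Networks that attain the bounds}
\label{app:board}

\emph{A resistive Galton board.} Fix an integer $m\ge1$ and let $D=8m^2$. The nodes are the integer points $(x,y)$ with $|x|\le m$, $0\le y\le D$ and $x+y$ even. Join $(x,y)$ to $(x\pm1,y+1)$ by edges of conductance $4^y$, whenever both ends are nodes. There are $2mD=16m^3$ edges.

Hold the wall $x=m$ at voltage $1$ and the wall $x=-m$ at $0$. Each wall can be merged into one source node, and the network remains planar. The target is $(0,0)$ and the cost is $\frac12(V_T-\frac12)^2$.

By local left--right symmetry, $V=(x+m)/2m$ satisfies Kirchhoff's law at every other node. Thus the network is trained, and $|d_i|=1/2m$ on every edge. We also have $\Lambda=1$, $\Gamma=1/2$ and $\Hh_{ii}=J_i^2$, where $J_i=f_id_i$.

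Consider a random walk from the target that chooses edges in proportion to their conductance and stops on reaching a wall, at time $\tau$. The probe current absorbed at a wall node equals the probability that the walk stops there~\cite{doyle}. Every edge changes $y$ by one, so current conservation gives
\begin{equation}
\sum_if_i\ge\sum_if_i\,(y_b-y_a)=\langle y_\tau\rangle .
\end{equation}

The coordinate $x$ performs a simple random walk. Hence $\langle\tau\rangle=m^2$, and the mean remaining time from any node is at most $m^2$. Markov's inequality then gives
\begin{equation}
\langle(\tau-D)_+\rangle\le m^2\Pr(\tau>D)\le m^2/8 .
\end{equation}
The mean increment of $y$ is at least $3/5$ below the top row and equals $-1$ on it. At most $(\tau-D)_+$ steps start from the top row. Therefore $\langle y_\tau\rangle\ge\frac35m^2-\frac85\cdot\frac18m^2=\frac25m^2$, and
\begin{equation}
\sum_i|J_i|\ge m/5 .
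\label{eq:mass}
\end{equation}

For $1\le p<3/2$, H\"older's inequality gives $\sum_i|J_i|^p\ge(16m^3)^{1-p}(m/5)^p$, which diverges as $m^{3-2p}$. The sum is larger still for $p<1$, since $|J_i|\le1$. The exponent in Eq.~\eqref{eq:law} is thus optimal.

\emph{Lowering the contrast.} Fix an integer $\nu\ge0$ and let $r=\min(y,\nu)$. Replace each edge of conductance $4^y$ by $2^r$ parallel chains, each made of $2^{\nu-r}$ resistors of conductance $4^{y-r}$. This block has conductance $2^{-\nu}4^y$, so the voltages and probe currents of the board are unchanged.

The new network has $M=16m^32^\nu$ edges and contrast at most $\max(1,4^{D-\nu})$. Each $J_i$ is shared equally among the $2^\nu$ resistors of its block, so Eq.~\eqref{eq:mass} still holds. Equation~\eqref{eq:law} for the original board gives $\sum_i|J_i|^{3/2}\le2^{-\nu/2}/4$ for the new one. By H\"older's inequality, any $n$ edges carry
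\begin{equation}
\sum_{i\in K}|J_i|\le m\,(n/M)^{1/3}.
\label{eq:top}
\end{equation}

\emph{Choice of parameters.} Given $n$ and $\kappa$, let $m$ be the largest integer such that
\begin{equation}
m^3\le256\,n,\qquad 4^{8m^2}m^6\le2^{16}\kappa n^2 .
\label{eq:choice}
\end{equation}
Both conditions hold for $m=1$. Let $\nu\ge0$ be the smallest integer with $M\ge2^{12}n$. The first condition ensures $M\le2^{13}n$. The second gives $4^\nu\ge2^{16}n^2/m^6\ge4^D/\kappa$, so the contrast is at most $\kappa$.

By Eqs.~\eqref{eq:mass} and \eqref{eq:top}, the edges outside any set $K$ of size $n$ carry at least $m/5-m/16\ge m/8$. Cauchy--Schwarz then gives
\begin{equation}
\sum_{i\notin K}J_i^2\ge\frac{m^2}{64M}\ge2^{-19}\,\frac{m^2}{n}.
\end{equation}
The integer $m+1\le2m$ violates one of the conditions~\eqref{eq:choice}. If it violates the first, then $m^2\ge n^{2/3}$. If it violates the second, taking logarithms gives $51m^2\ge\ell_n$. This proves Eq.~\eqref{eq:lower}.

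The $n$ most sensitive edges carry at least a fraction $n/M\ge2^{-13}$ of the sum in Eq.~\eqref{eq:mass}. So Eq.~\eqref{eq:l1} is also sharp up to a constant for all $n$ and $\kappa$.

\section{Current inputs and nonlinear edges}
\label{app:ext}

\emph{Current inputs.} Inject a unit current at node $a$ of a grounded network, and let $G_a$ be the voltage it produces at $a$. Then $V_T=G_aw_T$, where $w_T$ is the output when $a$ is instead held at voltage $1$. We have $\partial_{\theta_i}G_a=-G_a\pi_i$, where $\pi_i$ is the fraction of the power dissipated in edge $i$. Thus
\begin{equation}
\partial_{\theta_i}V_T=G_a\,\partial_{\theta_i}w_T-V_T\pi_i .
\end{equation}
Since $\|\bm\pi\|_{3/2}\le1$ and $w_T\le w_T^{2/3}$, Eq.~\eqref{eq:law} gives
\begin{equation}
\|\nabla_{\theta}V_T\|_{3/2}\le2\,G_a^{1/3}V_T^{2/3}\le2G_a .
\end{equation}
For general input currents $I_a$, superposition gives the bound $2\sum_a|I_a|G_a$. The $3/2$ law and the rate $n^{-1/3}$ therefore persist, with this voltage setting the scale.

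\emph{Nonlinear edges.} Let edge $i$ carry the current $e^{\theta_i}I_i(V_a-V_b)$, where $I_i$ is continuously differentiable, $I_i(0)=0$ and $I_i'>0$. Fix an operating point with inputs between $0$ and $1$. Let $k_i$ now be the differential conductances, with contrast $\kappa$, and use them to define $g$, $h_i$ and $\beta_i$. Let $c_i$ be the ratio of current to voltage drop, with $c_i=k_i$ at zero drop, and suppose that $c_i\le\omega k_i$ on every edge.

Implicit differentiation gives $J_i\equiv\partial_{\theta_i}V_T=c_id_i(g_a-g_b)$. Let $A=\sum_i|J_i|$. Multiply Kirchhoff's law at each node by $g_a(V_a-\frac12)$ and sum. All voltages lie between $0$ and $1$, so
\begin{equation}
\sum_ic_ih_id_i^2=\sum_iJ_i\,(V_a+V_b-1)\le A .
\end{equation}
Cauchy--Schwarz now gives $A^2\le A\,\omega\sum_i\beta_i$. Equation~\eqref{eq:beta} with $n=M$ then yields $A\le\omega(1+\ell_M)$.

Let $K_n$ hold the $n$ largest $|J_i|$, and let $y$ be the largest value outside it. Then
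\begin{equation}
\sum_{i\notin K_n}J_i^2\le y(A-ny)\le\frac{\omega^2(1+\ell_M)^2}{4n}.
\end{equation}
At bounded $\omega$ and $\kappa$, the number of edges needed to reach a given accuracy for each input and target grows at most as the square of the logarithm of the network size.

\begin{thebibliography}{99}

\bibitem{sagun} L. Sagun, L. Bottou, and Y. LeCun, Eigenvalues of the Hessian in deep learning: Singularity and beyond, arXiv:1611.07476.

\bibitem{stern2021} M. Stern, D. Hexner, J. W. Rocks, and A. J. Liu, Supervised learning in physical networks: From machine learning to learning machines, Phys. Rev. X \textbf{11}, 021045 (2021).

\bibitem{dillavou} S. Dillavou, M. Stern, A. J. Liu, and D. J. Durian, Demonstration of decentralized physics-driven learning, Phys. Rev. Applied \textbf{18}, 014040 (2022).

\bibitem{stern2025} M. Stern, M. Guzman, F. Martins, A. J. Liu, and V. Balasubramanian, Physical networks become what they learn, arXiv:2406.09689.

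\bibitem{guzman} M. Guzman, F. Martins, M. Stern, and A. J. Liu, Microscopic imprints of learned solutions in adaptive resistor networks, arXiv:2412.19356; published as Microscopic imprints of learned solutions in tunable networks, Phys. Rev. X \textbf{15}, 031056 (2025). Our comparisons refer to the December 2024 preprint.

\bibitem{rocks} J. W. Rocks, A. J. Liu, and E. Katifori, Hidden topological structure of flow network functionality, Phys. Rev. Lett. \textbf{126}, 028102 (2021).

\bibitem{mcginnis} J. A. McGinnis, X. Li, and Y. Mori, Coercivity and local convergence of physical learning in linear circuits, arXiv:2606.15443.

\bibitem{nguyen} Q.-B. Nguyen and T.-S. Vu, Blind directions of physical learning networks: where to measure and what to measure, arXiv:2609.06582.

\bibitem{ibrahim} M. Ibrahim, Sequential learning and catastrophic forgetting in differentiable resistor networks, arXiv:2605.01383.

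\bibitem{owen} J. A. Owen and J. M. Horowitz, Size limits sensitivity in all kinetic schemes, arXiv:2112.07777.

\bibitem{director} S. W. Director and R. A. Rohrer, The generalized adjoint network and network sensitivities, IEEE Trans. Circuit Theory \textbf{16}, 318 (1969).

\bibitem{doyle} P. G. Doyle and J. L. Snell, \emph{Random Walks and Electric Networks} (Mathematical Association of America, 1984).

\bibitem{bgz} M. Braverman, S. Garg, and O. Zamir, Tight space complexity of the coin problem, ECCC Report TR21-083 (2021).

\bibitem{brry} M. Braverman, A. Rao, R. Raz, and A. Yehudayoff, Pseudorandom generators for regular branching programs, SIAM J. Comput. \textbf{43}, 973 (2014).

\bibitem{srs} A. Schild, S. Rao, and N. Srivastava, Localization of electrical flows, arXiv:1708.01632.

\bibitem{ggns} O. Gurel-Gurevich, A. Nachmias, and S. Sachdeva, preprint (2026), as quoted in Lemma 3 of arXiv:2612.36280.

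\bibitem{chiclana} R. Chiclana, Nonconcentration of hitting times for random walks on graphs, arXiv:2605.17513.

\bibitem{mertens} J.-F. Mertens and S. Zamir, The maximal variation of a bounded martingale, Israel J. Math. \textbf{27}, 252 (1977).

\end{thebibliography}

\end{document}
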